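# Stabilization of solitons of arbitrarily large amplitude in a parity-time-symmetric coupler by periodic management

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a dual-core Kerr waveguide with balanced gain and loss, parity-time ($\mathcal{PT}$) symmetric solitons are stable only below a critical amplitude. Synchronous sinusoidal modulation ("management") of the loss-gain (LG) and inter-core-coupling (ICC) coefficients was previously found to lower this limit. We prove that the same management raises it without bound if the period is slightly shorter than that of the soliton's phase oscillations. The critical amplitude then grows linearly with the modulation depth, and both its slope and the admissible window of periods are found explicitly. We also prove that a two-frequency format stabilizes every sufficiently tall soliton while the LG and ICC coefficients obey a bound independent of the amplitude. The results concern the full linearized equations, radiation included, and hold over an infinite propagation distance.

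## 1. Introduction

Non-Hermitian Hamiltonians may have real spectra if they obey the $\mathcal{PT}$ symmetry [1]. Its simplest optical realization is a coupler with gain in one core and equal loss in the other. Combined with the Kerr nonlinearity, such a coupler supports continuous families of solitons, see reviews [2,3].

The amplitude of these solitons is limited by the symmetry-breaking instability, which is known from the conservative coupler [4]. In the $\mathcal{PT}$-symmetric system, the exact threshold was obtained in Refs. [5,6]. Periodic management is a natural tool for shifting it. Modulation of the ICC was studied in the conservative model in Ref. [7], and simulations in Ref. [8] showed that management stabilizes solitons when the LG and ICC coefficients are equal.

Fan and Malomed [9] introduced the general sinusoidal format. They found exact solitons for the coherent management, in which the LG and ICC coefficients stay proportional to each other. Their simulations and their adiabatic approximation both showed that the interval of stable amplitudes shrinks. They left the analysis of the linearized equations open.

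In systems with few degrees of freedom, a periodic drive can stabilize an unstable state, as in the Kapitza pendulum [10] and the Paul trap [11]. Related effects were found for driven dimers [12,13] and, by averaging and simulations, for solitons in dual-core lattices [14]. For a soliton in a continuous medium, averaging cannot settle the issue. The drive couples internal modes to radiation, which may either damp or amplify them.

The objective of this work is to solve the linear stability problem for tall solitons under the coherent management. We use the triangular form of the linearized system from Ref. [6] and Kaup's eigenfunctions for the nonlinear Schrödinger equation (NLSE) [15]. The treatment of radiation follows the ideas of the Fermi golden rule and of the Floquet–Laplace method for periodically forced Schrödinger equations [16,17]. The new finding is a window of frequencies in which the drive both confines and damps the two symmetry-breaking modes.

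The model is formulated in Section 2. Section 3 states both results and proves the one for the sinusoidal format. Management of bounded strength is treated in Section 4, and Section 5 is the conclusion.

## 2. The model

The coherently managed coupler is described by

$$
\begin{aligned}
iu_z+\tfrac12u_{tt}+|u|^2u+\kappa(z)(v-i\gamma_0u)&=0,\\
iv_z+\tfrac12v_{tt}+|v|^2v+\kappa(z)(u+i\gamma_0v)&=0.
\end{aligned}\tag{1}
$$

Here $\kappa$ is a smooth $L$-periodic function with mean value 1, and $0\le\gamma_0<1$. We write $\gamma_0=\sin\theta$ and $c_0=\cos\theta=\sqrt{1-\gamma_0^2}$. The format of Ref. [9] is

$$\kappa(z)=1+\delta\sin(2\pi z/L),\qquad \delta\ge0.\tag{2}$$

Let $x=At$, $s=A^2z/2$, $Q=\operatorname{sech}x$, and

$$\{u,v\}=Ae^{i\phi(z)\mp i\theta/2}\,(Q+p\pm q),\qquad d\phi/dz=A^2/2+c_0\kappa.\tag{3}$$

At $p=q=0$ this is the exact $\mathcal{PT}$-symmetric soliton of amplitude $A$. The static stability condition [5,6] and the approximate long-period one [9] are, respectively,

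$$A^2\le\tfrac43c_0,\qquad A^2<\tfrac43c_0(1-\delta).\tag{4}$$

Linearization of Eq. (1) gives

$$iq_s=\mathcal Lq+\eta q,\qquad ip_s=\mathcal Lp+i\eta\,q\tan\theta,\qquad \eta=\epsilon\kappa,\quad \epsilon=4c_0/A^2,\tag{5}$$

where $\mathcal Lq=Mq-4Q^2q-2Q^2\bar q$ and $M=1-\partial_x^2$. As a function of $s$, $\eta$ has frequency $\nu=4\pi/(A^2L)$ and period $T=2\pi/\nu$. Tall solitons correspond to small $\epsilon$. They are unstable for every small constant $\eta\neq0$, of either sign [6].

Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $L^2$ norm and product, and $w=\operatorname{sech}(x/2)$. We call the soliton *stable* if the following two properties hold for all $s\ge0$.

- **(S1)** Every square-integrable perturbation obeys $\|q(s)\|^2+\int_0^\infty\|Qq\|^2ds\le C\|q(0)\|^2$, with $C$ independent of $s$ and of the input.
- **(S2)** If $p(0)/w$ and $q(0)/w$ belong to $H^1$, then $p$ is bounded in $L^2$, apart from real multiples of $iQ$ and $Q'$ which grow at most linearly.

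The terms excepted in (S2) are the usual drifts of the soliton's phase and position, present in the single NLSE too. We call the soliton *unstable* if Eq. (5) has an exponentially growing square-integrable solution.

## 3. Stabilization of tall solitons by the management

### 3.1. Main results

For $\Omega>1$, put $k=\sqrt{\Omega-1}$ and $\varkappa=\sqrt{\Omega+1}$, and define

$$P(\Omega)=\frac8{\Omega^2}+\sum_{n=1,3,\dots}\left[\frac{2}{\varkappa(n+\varkappa)^2}-\frac{4n}{(n^2+k^2)^2}\right],\tag{6}$$

$$\mathcal F(\Omega)=1+\frac{12k^2}{1+k^2}-4\pi k\tanh\frac{\pi k}2=1-\frac{4k^2}{1+k^2}-\sum_{n=3,5,\dots}\frac{16k^2}{n^2+k^2}.\tag{7}$$

The last form shows that $\mathcal F$ decreases strictly and has a single zero, $\Omega_*<4/3$. Its value is $\Omega_*\approx1.14$. For $\Omega<\Omega_*$ we have $P>4/\Omega^2-4\sum_{n=3,5,\dots}n^{-3}>2$.

**Result I.** *Fix $\Omega>1$, $\Omega\ne\Omega_*$, and take format (2) with $L=4\pi/(\Omega A^2)$. There is a constant $C_0(\Omega)$ such that the following holds whenever $A^2\ge C_0c_0(1+\delta)$.*

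*(a) If $\Omega<\Omega_*$, the soliton is stable at $A<A_{\rm crit}$ and unstable at $A>A_{\rm crit}$, where*

$$A_{\rm crit}^2=\sqrt{1-\gamma_0^2}\,\left[P(\Omega)\,\delta^2+O(1)\right],\qquad\delta\to\infty.\tag{8}$$

*(b) If $\Omega>\Omega_*$, the soliton is unstable.*

Thus any sufficiently tall soliton is stabilized by a depth $\delta\sim A$. By comparison, a static coupler would need an ICC of order $A^2$.

The second result removes the growth of $\delta$ altogether. It involves two Mathieu equations,

$$\chi_{\varphi\varphi}=3\Lambda(1+\delta\sin\varphi)\chi,\qquad \chi_{\varphi\varphi}=-\Lambda(1+\delta\sin\varphi)\chi.\tag{9}$$

**Result II.** *Fix $\delta,\Lambda>0$ for which both equations (9) have non-real Floquet multipliers. Any $\delta\ge4$ with $\Lambda=4/(5\delta^2)$ qualifies. Fix also any $\delta_2>0$ and a closed interval $\mathcal I\subset(1,\Omega_*)$ of positive length. There is a constant $C_1$ such that every soliton with $A^2\ge C_1c_0$ is stable under the format*

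$$\kappa(z)=1+\delta\sin\frac{2\pi z}L+\delta_2\sin\frac{2\pi Nz}L,\qquad L=\frac\pi A\sqrt{\frac{3\Lambda}{c_0}},\tag{10}$$

*where $N$ is any integer with $\Omega\equiv N\nu\in\mathcal I$.*

Such integers exist because $\nu=\sqrt{4\epsilon/(3\Lambda)}$ is small. For example, a management with $|\kappa|\le5.1$ suffices for all large $A$. The constants do not depend on $\gamma_0$, so the conservative coupler is included.

### 3.2. Separation of soliton modes and radiation

For $q=q_1+iq_2$, Eq. (5) reads

$$\partial_sq_1=(\mathcal L_2+\eta)q_2,\qquad \partial_sq_2=-(\mathcal L_1+\eta)q_1,$$

with $\mathcal L_1=M-6Q^2$ and $\mathcal L_2=M-2Q^2$. Introduce

$$\mathcal D_2=-\partial_x^2+2\tanh x\,\partial_x-1,\qquad \mathcal D_1=\mathcal D_2+2Q^2,\qquad W_j=\mathcal D_jM^{-1}.$$

The functions $W_je^{ikx}$ are Kaup's eigenfunctions [15]. Differentiation verifies that

$$\mathcal L_1\mathcal D_1=\mathcal D_2M,\qquad\mathcal L_2\mathcal D_2=\mathcal D_1M,\qquad\mathcal D_2^*\mathcal D_1=M^2.\tag{11}$$

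The soliton modes are the even pair $(e_1,e_2)=((xQ)',Q)$ and the odd pair $(e_1,e_2)=(Q',-xQ)$. They obey

$$\mathcal L_1(xQ)'=-2Q,\qquad \mathcal L_2(xQ)=-2Q',\qquad \mathcal L_2Q=\mathcal L_1Q'=0.\tag{12}$$

Each pair satisfies $\langle e_1,e_2\rangle=1$ and $\mathcal D_2^*e_1=\mathcal D_1^*e_2=0$. As $\mathcal D_j^*$ are second-order differential operators, these modes span their kernels.

Together with $W_2^*W_1=1$, this shows that

$$q_j=\sum_{\rm even,\,odd}X_je_j+W_jf_j$$

is a bounded invertible change of variables. Its inverse is $X_1=\langle e_2,q_1\rangle$, $f_1=W_2^*q_1$, and the same with the indices swapped. By Eqs. (11) and (12), the vector $Y=(X,f)$ obeys

$$Y_s=J\left[(\ell\oplus M)+\eta\Pi+\eta V\right]Y,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad V=\begin{pmatrix}m&g^*\\g&K\end{pmatrix}.\tag{13}$$

Here $J$ acts on the index $j$, the blocks of $V$ refer to $(X,f)$, and $\Pi$ projects onto $f$. The quantities $\ell,m,g,K$ are diagonal in $j$:

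$$\ell_j=\langle e_j,\mathcal L_je_j\rangle,\qquad m_j=\|e_j\|^2,\qquad g_j=W_j^*e_j,\qquad K_j=W_j^*W_j-1.$$

Since $W_1-W_2=2Q^2M^{-1}$, we have

$$g_{1,2}=\pm2M^{-1}Q^2e_{1,2},\qquad K_{1,2}=\pm2W_{1,2}^*Q^2M^{-1},\qquad K_1+K_2=4M^{-1}Q^4M^{-1}.\tag{14}$$

Let $\hat g(k)=\int e^{-ikx}g\,dx$, so that $\hat Q=\pi\operatorname{sech}(\pi k/2)$. Put $\tau=(\pi k/2)\tanh(\pi k/2)$. Equations (12) and (14) give the following values.

| sector | $(\ell_1,\ell_2)$ | norm needed below | $\hat g_1/\hat Q$ | $\hat g_2/\hat Q$ |
|---|---|---|---|---|
| even | $(-2,0)$ | $m_2=2$ | $\frac13\left(\tau+\frac2{1+k^2}\right)$ | $-1$ |
| odd | $(0,2)$ | $m_1=\frac23$ | $\frac{ik}3$ | $i\left(\frac{2k}{1+k^2}-\frac\tau k\right)$ |

Let the weight $w$ act as the identity on $X$. The kernels of $M^{-1}$ and $\partial_xM^{-1}$ are bounded by $e^{-|x-y|}$, so Eq. (14) implies $V=wV_0w$ with a bounded self-adjoint $V_0$.

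Finally, write $\eta=\epsilon+\Theta_s$, where $\Theta$ is periodic with zero mean. Set $Y=UZ$ with $U=e^{\Theta J\Pi}$. Then

$$Z_s=J(H+wBw)Z,\qquad H=\ell\oplus(M+\epsilon),\qquad B(s)=\eta\,U^{-1}V_0U.\tag{15}$$

The operator $B$ is self-adjoint, and $\|B\|\le C\max|\eta|$. No approximation has been made in passing from Eq. (5) to Eq. (15).

### 3.3. A stability criterion

Let $y=wZ$ and $\tilde y(\sigma)=\int_0^\infty e^{i\sigma s}y\,ds$. The management couples only the frequencies $\sigma_n=\lambda+n\nu$. For large $\operatorname{Im}\lambda$, the square-summable sequence $\mathbf y=\{\tilde y(\sigma_n)\}$ obeys

$$(1+RB)\mathbf y=\mathbf y^0,\qquad y_n^0=w(H-i\sigma_nJ)^{-1}JZ(0).\tag{16}$$

Here $B$ acts by multiplication on $\sum y_ne^{-in\nu s}$. The operator $R$ is diagonal, with entries $r(\sigma_n)$, where $r(\sigma)=w(H-i\sigma J)^{-1}w$.

Denote by $\mathbf 1_\pm$ the unit eigenvectors of $iJ$ with eigenvalues $\pm1$, regarded as constant functions $f$. On the corresponding components of $f$, the kernel of $r$ is

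$$w(x)\frac{e^{-\xi_\pm|x-y|}}{2\xi_\pm}w(y),\qquad \xi_\pm=\sqrt{1+\epsilon\mp\sigma},\quad\operatorname{Re}\xi_\pm\ge0.\tag{17}$$

Real $\sigma$ are approached from above. This Hilbert–Schmidt kernel continues analytically to $\operatorname{Re}\xi_\pm>-1/2$, with a pole at $\xi_\pm=0$. Hence $r$ is singular only at $\sigma=0$ and at the edges of the continuum, $\sigma=\pm(1+\epsilon)$.

Fix a small $r_0>0$ and split off the singular parts as follows.

- If $|\sigma_n|<r_0$, remove the term $D_n^{-1}$ acting on $X$, where $D_n=\ell-i\sigma_nJ$.
- If $|\sigma_n\mp1|<r_0$, remove the term $D_n^{-1}|w\mathbf 1_\pm\rangle\langle w\mathbf 1_\pm|$, where $D_n=2\xi_\pm(\sigma_n)$.

This gives $R=R_1+\Phi D^{-1}\Phi^*$, where $D$ is a finite block-diagonal matrix and $\Phi$ is the corresponding embedding. For $\epsilon<r_0/2$, the norm of $R_1$ is bounded in terms of $r_0$ alone. We always take $\max|\eta|$ so small that $\|R_1\|\|B\|\le1/2$, and define

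$$\mathcal T=B(1+R_1B)^{-1},\qquad E(\lambda)=D+\Phi^*\mathcal T\Phi.\tag{18}$$

**Criterion.** *If $E(\lambda)$ has no null vector for any $\lambda$ with $\operatorname{Im}\lambda\ge0$, the soliton is stable. If it has one at some $\lambda$ with $\operatorname{Im}\lambda>0$, the soliton is unstable.*

*Instability.* If $E\zeta=0$ with $\zeta\neq0$, then $\mathbf y=(1+R_1B)^{-1}\Phi\zeta\ne0$ solves $(1+RB)\mathbf y=0$. The square-summable sequence $Z_n=-(H-i\sigma_nJ)^{-1}w(B\mathbf y)_n$ yields the growing solution $\sum Z_ne^{-i\sigma_ns}$ of Eq. (15).

*Property (S1).* Let $f_0$ be either component of the radiation part of $JZ(0)$, and let $\Psi=(\xi^2-\partial_x^2)^{-1}f_0$ with the corresponding $\xi=\xi_\pm$. Both $\xi\Psi(x)$ and $\Psi'(x)$ are linear combinations of the Laplace transforms $\int_0^\infty e^{-\xi y}f_0(x\pm y)dy$.

We use Carleson's embedding theorem [18]. It bounds the $L^2$ norm of such a transform on a curve in the right half-plane by $C\|f_0\|$, provided that the curve's length in every disc is at most a fixed multiple of the radius. As $\sigma$ runs along a horizontal line, $\xi$ runs along a branch of a hyperbola. This curve is convex, so the multiple is at most $2\pi$. Since $|d\sigma|=2|\xi||d\xi|$, we obtain, uniformly in $\operatorname{Im}\sigma>0$,

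$$\sup_x\int\left(|\xi\Psi(x)|^2+|\Psi'(x)|^2\right)\frac{|d\sigma|}{|\xi|}\le C\|f_0\|^2.\tag{19}$$

Split the source as $\mathbf y^0=\mathbf y^1+\Phi D^{-1}\mathbf c$. Here $c_n=JX(0)$ for frequencies near zero, and $c_n=2\xi\Psi(0)$ for those near an edge. In the latter case the remainder is $w\int_0^x\Psi'$. By Eq. (19), the integral of $\|\mathbf y^1\|^2+\|\mathbf c\|^2$ over $0\le\operatorname{Re}\lambda\le\nu$ is at most $C\|Z(0)\|^2$. The unique solution of Eq. (16) is

$$\mathbf y=(1+R_1B)^{-1}(\mathbf y^1+\Phi\zeta),\qquad \zeta=E^{-1}(\mathbf c-\Phi^*\mathcal T\mathbf y^1).\tag{20}$$

Near any $\lambda_0$ we may keep the set of removed terms fixed. Then $E$ is continuous, and $E^{-1}$ is locally bounded. Finitely many such neighborhoods cover the rectangle $0\le\operatorname{Re}\lambda\le\nu$, $0\le\operatorname{Im}\lambda\le r_0$. Above it, no terms are removed.

Therefore $\tilde y$ extends analytically to the upper half-plane, with $\int\|\tilde y\|^2|d\sigma|\le C\|Z(0)\|^2$ on every horizontal line. The Paley–Wiener theorem gives $\int_0^\infty\|y\|^2ds\le C\|Z(0)\|^2$. Equation (15) implies $\partial_s\|Z\|^2\le C\|y\|^2$, and also $\|Qq\|\le C\|y\|$. This proves (S1).

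*Property (S2).* For localized inputs, the identity $\Psi=\xi^{-2}[f_0+\partial_x(\xi^2-\partial_x^2)^{-1}f_0']$ gives $y_n^1=O(1/|n|)$. This bound persists in a complex neighborhood of any real $\lambda_0$. Expression (20) is then analytic in $\lambda$ and in those $\xi_\pm(\sigma_n)$ which vanish at $\lambda_0$. Consequently $\|\partial_\lambda\mathbf y\|\le C|\lambda-\lambda_0|^{-1/2}$, and $\partial_\lambda\mathbf y$ is locally in $L^{3/2}$ on the real axis.

By Poisson's formula,

$$\sum_n\tilde y(\sigma_n)e^{-i\sigma_ns}=T\sum_{j\ge0}e^{i\lambda jT}y(s+jT),\qquad 0<s<T.$$

Let $y_{(j)}$ be the $L^2$ norm of $y$ over the $j$-th period. The Hausdorff–Young inequality gives $\sum(jy_{(j)})^3<\infty$. Hölder's inequality then gives $\sum y_{(j)}<\infty$, so that $\int_0^\infty\|Qq\|\,ds<\infty$.

Now $p_1=p-iq\tan\theta$ obeys

$$\partial_sp_1=-i\mathcal Lp_1+4Q^2\bar q\tan\theta.$$

This is Eq. (13) with $\eta=0$ and an integrable source. Its radiation part is therefore bounded, and so are the coefficients of $(xQ)'$ and $ixQ$. The coefficients of $iQ$ and $Q'$ grow at most linearly. This proves (S2) and completes the proof of the criterion.

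### 3.4. The restoring force and the radiative friction

In each parity sector, the second-order response of the soliton modes is given by the $2\times2$ matrices

$$G(\sigma)=m(\ell-i\sigma J)^{-1}m+G^c(\sigma),\qquad S(\sigma)=G(\sigma+\Omega)+G(\sigma-\Omega).$$

Here $G^c=g^*(M-i\sigma J)^{-1}g$, that is,

$$
\begin{aligned}
G^c_{jj}&=\tfrac12\langle g_j,[(M-\sigma)^{-1}+(M+\sigma)^{-1}]g_j\rangle,\\
G^c_{12}=-G^c_{21}&=\tfrac i2\langle g_1,[(M-\sigma)^{-1}-(M+\sigma)^{-1}]g_2\rangle.
\end{aligned}\tag{21}
$$

With $k=\sqrt{\Omega-1}$, define

$$\rho_{jl}(\Omega)=\operatorname{Im}\langle g_j,(M-\Omega-i0)^{-1}g_l\rangle=\overline{\hat g_j(k)}\,\hat g_l(k)/(2k).$$

Using $G(-\bar\sigma)=\overline{G(\sigma)}$, we find for small $\sigma$

$$S_{jj}=2\operatorname{Re}G_{jj}(\Omega)+i\sigma\rho_{jj}'+O(\sigma^2),\qquad S_{12}=-S_{21}=-\rho_{12}+O(\sigma),\tag{22}$$

where the prime denotes $d/d\Omega=(2k)^{-1}d/dk$.

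The friction coefficients of the even and odd sectors follow from the table and from $k\,d\hat Q/dk=-\tau\hat Q$:

$$\Gamma_e\equiv\rho_{12}-\rho_{22}'=\frac{\hat Q^2}{2k}\left[\frac{1+2\tau}{2k^2}-\frac\tau3-\frac2{3\Omega}\right]=\frac{\hat Q^2(4-\Omega)}{6k^3}\left(\tau+\frac1{2\Omega}\right),\tag{23}$$

$$\Gamma_o\equiv\rho_{12}+\rho_{11}'=\frac{\hat Q^2}{2k}\left[\frac{2k^2}{3\Omega}-\frac\tau3+\frac{1-2\tau}{18}\right]=\frac{\hat Q^2}{36k}\,\mathcal F(\Omega).\tag{24}$$

Both are positive precisely when $1<\Omega<\Omega_*$.

For the restoring forces, the integral $\int Q(x)Q(x+y)dx=2y/\sinh y$ gives

$$I(\xi)\equiv\tfrac12\langle Q,(\xi^2-\partial_x^2)^{-1}Q\rangle=\frac2\xi\sum_{n=1,3,\dots}\frac1{(n+\xi)^2}.$$

In particular, $\operatorname{Re}I(-ik)=-\sum4n/(n^2+k^2)^2<0$. In the even sector, $g_2=-Q$, hence

$$\operatorname{Re}G_{22}(\Omega)=8/\Omega^2+I(\varkappa)+\operatorname{Re}I(-ik)=P(\Omega).$$

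In the odd sector, $g_1=Q'/3$, and replacing $Q$ by $Q'$ turns $I$ into $1-\xi^2I$. Thus

$$P_o\equiv-\operatorname{Re}G_{11}(\Omega)=\tfrac19\left[8/\Omega^2-2+\varkappa^2I(\varkappa)-k^2\operatorname{Re}I(-ik)\right],$$

which is positive for $\Omega<2$.

### 3.5. The sinusoidal format

We now prove Result I. Here $\nu=\Omega$ and $\eta=\epsilon+\mu\sin\Omega s$, with $\mu=\epsilon\delta$. The assumption on $A$ means that $\epsilon+\mu\le4/C_0$. We first choose $r_0$ small, depending on $\Omega$, and then $C_0$ large.

*Frequencies near zero.* For $|\lambda|<r_0$, only the $n=0$ term is removed, and $E$ splits into even and odd $2\times2$ blocks. By Eq. (17), these continue analytically in $(\lambda,\epsilon,\mu)$. They are even in $\mu$, because a shift by half a period reverses its sign. With $h=\epsilon+\mu^2$, Eq. (18) gives, uniformly in the disc,

$$E=\ell-i\lambda J+\epsilon m-\tfrac14\mu^2S(\lambda)+O(h^2).$$

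At $h=0$, each block has $\det E=-\lambda^2$. The Weierstrass preparation theorem yields

$$-\det E=[1+O(h)]\,(\lambda^2+ib\lambda-a),$$

with $a$ and $b$ analytic in $(\epsilon,\mu^2)$. They are real, since $E(-\bar\lambda)=\overline{E(\lambda)}$. Comparing values and first derivatives at $\lambda=0$, and using Eq. (22), we obtain

$$a_e=P\mu^2-4\epsilon+O(h^2),\qquad a_o=P_o\mu^2+\tfrac43\epsilon+O(h^2),\qquad b_{e,o}=\tfrac12\Gamma_{e,o}\mu^2+O(h^2).\tag{25}$$

If $a>0$ and $b>0$, both roots have $\operatorname{Im}\lambda<0$. If $a<0$ or $b<0$, some root has $\operatorname{Im}\lambda>0$.

Let $\Omega>\Omega_*$. If $\epsilon\ge(1+|P|)\mu^2$, then $a_e<0$. Otherwise $h=O(\mu^2)$, and $b_o<0$. This proves part (b).

Let $\Omega<\Omega_*$. By the implicit-function theorem, $a_e$ has the sign of $\epsilon_c-\epsilon$, where $\epsilon_c=P\mu^2/4+O(\mu^4)$ is analytic in $\mu^2$. The soliton is therefore unstable at $\epsilon>\epsilon_c$. At $\epsilon<\epsilon_c$, all four coefficients (25) are positive, and it remains to examine the edges.

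*Frequencies near the edges.* As $1<\Omega<2$, the points $0,1,-1$ are distinct modulo $\Omega$. For $|\lambda-1|<r_0$ and $\epsilon=O(\mu^2)$, $E$ is the scalar

$$E=2\xi_++\Phi^*B\Phi-\tfrac14\mu^2\sum_\pm\langle F,r(\lambda\pm\Omega)F\rangle+O(\mu^3),\qquad F=V_0w\mathbf 1_+.$$

In the closed upper half-plane $\operatorname{Im}\xi_+\le0$, and the second term is real.

Consider the sum at $\lambda=1$, $\epsilon=0$. The operator $r(1-\Omega)$ is self-adjoint, because $0<|1-\Omega|<1$. In $r(1+\Omega)$, only the $\mathbf 1_+$ component radiates. By Eq. (14), this component of $wF=V\mathbf 1_+$ is $2M^{-1}Q^4$. Its Fourier transform is strictly positive, since $\hat Q>0$. The sum therefore has a positive imaginary part.

By continuity, $\operatorname{Im}E<0$ in the whole half-disc when $r_0$ and $\mu$ are small. Complex conjugation gives the absence of zeros near $\lambda=-1$. The criterion now proves stability at $\epsilon<\epsilon_c$.

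*The critical amplitude.* The inequality $\epsilon<\epsilon_c$ means $1/\delta<\epsilon_c/\mu$. Its right-hand side, $P\mu/4+O(\mu^3)$, increases with $\mu$. For large $\delta$ it is thus equivalent to $\mu>4/(P\delta)+O(\delta^{-3})$. Substituting $A^2=4c_0\delta/\mu$ gives Eq. (8). For the bounded range of $\delta$ in which the inequality has no small solution $\mu$, we set $A_{\rm crit}=0$. Result I is proved.

## 4. Management of bounded strength

In format (10), the slow harmonic confines the relative phase and relative position of the two components, as in a Paul trap. The fast harmonic supplies the friction.

### 4.1. The trapping condition

The equation $\chi''=(\alpha_0+\alpha_1\cos\varphi)\chi$ has non-real multipliers under two conditions on the form $\int[|\chi'|^2+(\alpha_0+\alpha_1\cos\varphi)|\chi|^2]d\varphi$. It must take a negative value on some periodic function, and it must be positive definite on antiperiodic ones [19]. A shift of $\varphi$ brings Eqs. (9) to this form.

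For $\alpha_0>-1$, the trial function $1-\alpha_1(1+\alpha_0)^{-1}\cos\varphi$ ensures the first condition if

$$\alpha_1^2>2\alpha_0(1+\alpha_0).\tag{26}$$

For the second condition, expand $\chi=\sum\chi_je^{ij\varphi}$ over half-integer $j$. The form is proportional to $\sum(j^2+\alpha_0)|\chi_j|^2+\alpha_1\operatorname{Re}\sum\chi_j\bar\chi_{j+1}$. Use

$$|\alpha_1\chi_{\pm1/2}\chi_{\pm3/2}|\le\tfrac14\alpha_1^2|\chi_{\pm1/2}|^2+|\chi_{\pm3/2}|^2,$$

and bound the other products by half-sums of squares. All resulting coefficients are positive if

$$\tfrac14+\alpha_0-\tfrac12|\alpha_1|-\tfrac14\alpha_1^2>0.\tag{27}$$

Take $\Lambda=4/(5\delta^2)$ with $\delta\ge4$. The first equation (9) has $|\alpha_1|\le0.6$ and $\alpha_0=5\alpha_1^2/12\le0.15$. Then Eq. (26) holds, and the left-hand side of Eq. (27) is at least $0.01$. The second equation has $-0.05\le\alpha_0<0$ and $|\alpha_1|\le0.2$, so it satisfies both inequalities too.

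### 4.2. Stability under the two-frequency format

Now $\eta=\eta_0+\mu\sin\Omega s$, where $\eta_0=\epsilon(1+\delta\sin\nu s)$, $\mu=\epsilon\delta_2$, and $\nu=\sqrt{4\epsilon/(3\Lambda)}$. Choose $r_0$ so that $1$ and $2$ are at least $8r_0$ away from $\Omega\mathbb Z$ for all $\Omega\in\mathcal I$. All estimates below are uniform in $\Omega\in\mathcal I$ and $\operatorname{Im}\lambda\ge0$. We assume that $E$ has a null vector and derive a contradiction for small $\epsilon$.

*Decoupling of distant frequencies.* Shift the slow phase, $\nu s\to\nu s+\vartheta$, in $\eta$ and $\Theta$. The operator $\mathcal T$ remains analytic and of order $\epsilon$ for $|\operatorname{Im}\vartheta|\le1$. Its $j$-th Fourier coefficient in $\vartheta$ is therefore $O(\epsilon e^{-|j|})$. This coefficient shifts frequencies by $-j\nu$ modulo $\Omega$.

Hence the block of $\mathcal T$ connecting two sets of frequencies at a fixed distance modulo $\Omega$ is exponentially small in $1/\nu$. In particular, up to such errors, $E$ consists of three blocks, $E_0$ and $E_\pm$, belonging to the discs around $0$ and $\pm1$.

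*The edge blocks.* Equation (14) gives $\langle\mathbf 1_\pm,V\mathbf 1_\pm\rangle=2\int Q^4dx=8/3$. Up to an operator of norm $O(\epsilon^2)$, $E_\pm$ is thus tridiagonal. Its diagonal entries are $d_n=2\xi_\pm(\sigma_n)+8\epsilon/3$, and its off-diagonal ones have modulus $4\epsilon\delta/3$.

Since $\operatorname{Re}\xi_\pm\ge0$, we have $|d_n|\ge\max(2|\xi_\pm|,8\epsilon/3)$. Adjacent values of $\xi_\pm^2$ differ by $\nu$, so $|d_nd_{n+1}|\ge\epsilon\sqrt\nu$. Multiplying $E_\pm$ on both sides by $\operatorname{diag}|d_n|^{-1/2}$ gives a unitary diagonal matrix plus $O(\epsilon^{3/8})$. Therefore $\|E_\pm^{-1}\|=O(1/\epsilon)$.

It follows that the null vector has a nonzero central part $X$. We may take it of definite parity, with $\|X\|=1$, and $E_0X$ is exponentially small.

*Size of the central part.* Identify $X$ with the function $\sum X_ne^{-i\sigma_ns}$, so that $-i\sigma$ acts as $\partial_s$. Put $(\chi,\psi)=(X_2,X_1)$ in the even sector and $(\chi,\psi)=(X_1,X_2)$ in the odd one.

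The relation $DX=O(\epsilon)$ reads $\chi_s-2\psi=O(\epsilon)$ and $\psi_s=O(\epsilon)$. Using $|\sigma|<r_0$ and $\|\chi_s\|^2\le\|\chi\|\|\chi_{ss}\|$, we obtain, in the norm of sequences,

$$\chi_s,\ \psi=O(\epsilon^{1/2}),\qquad \chi_{ss},\ \psi_s=O(\epsilon).\tag{28}$$

In particular, $\operatorname{Im}\lambda\le\|\sigma X\|=O(1/T)$. The norm of sequences is thus uniformly equivalent to the root-mean-square norm on $0\le s\le T$.

The part of $X$ with $|\sigma|\ge r_0/4$ is $O(\epsilon)$, because $D^{-1}$ is bounded there. Using the equation again, together with the decoupling, shows that the part with $|\sigma|\ge r_0/2$ is $O(\epsilon^2)$. The cutoff at $|\sigma|=r_0$ therefore affects $E_0X$ only at order $\epsilon^3$.

*The effective equation.* The second-order term of $E_0$ is $-\Phi^*\eta V_0\,UR_1U^{-1}\,V_0\eta\Phi$. In it, $UR_1U^{-1}$ acts on frequencies near $0$ and $\pm\Omega$, where the radiation part of $R_1$ is Lipschitz in $\sigma$.

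On the radiation components, $U$ is multiplication by $e^{\mp i\Theta}=\sum U_je^{-ij\nu s}$. The Fourier coefficients of $\Theta_s$ and $\Theta$ have absolute sums $O(\epsilon)$ and $O(\sqrt\epsilon)$, respectively, which gives $\sum|j\nu U_j|=O(\epsilon)$. Hence $U$ can be commuted through $R_1$ with a total error $O(\epsilon^3)$. Omitting the shift $\epsilon$ in $H$ costs the same. We arrive at

$$\left[\ell-i\sigma J+\eta_0m-\eta_0G^c(\sigma)\eta_0-\tfrac14\mu^2S(\sigma)\right]X=O(\epsilon^3).$$

By Eq. (21), the diagonal entries of $G^c$ are even in $\sigma$ and the off-diagonal ones are odd. Expanding with the help of Eqs. (22) and (28) gives

$$
\begin{aligned}
\chi_s&=(2+\beta_1)\psi-\tfrac14\mu^2\rho_{12}\,\chi+O(\epsilon^{5/2}),\\
\psi_s&=(\beta\eta_0+\beta_2)\chi-\tfrac14\mu^2(2\Gamma-\rho_{12})\,\psi+O(\epsilon^3).
\end{aligned}\tag{29}
$$

Here $(\beta,\Gamma)=(2,\Gamma_e)$ in the even sector and $(-2/3,\Gamma_o)$ in the odd one. The coefficients $\beta_1=O(\epsilon)$ and $\beta_2=O(\epsilon^2)$ are real $T$-periodic functions.

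*The contradiction.* Use the variables $\Xi=(\chi,\psi/\sqrt\epsilon)$ and $\varphi=\nu s$. As $\epsilon\to0$, the homogeneous part of Eq. (29) tends to the corresponding equation (9). Its real monodromy matrix $\mathcal M$ therefore has two complex-conjugate eigenvalues which remain separated.

Liouville's formula gives $\det\mathcal M=\exp(-\mu^2\Gamma T/2)$. As $\Gamma>0$ on $\mathcal I$, both eigenvalues have modulus at most $1-c\epsilon^{3/2}$ for some $c>0$. Since $|e^{-i\lambda T}|\ge1$,

$$\|(e^{-i\lambda T}-\mathcal M)^{-1}\|=O(\epsilon^{-3/2}).$$

On the other hand, $\Xi(T)=e^{-i\lambda T}\Xi(0)$, and variation of constants in Eq. (29) gives

$$(e^{-i\lambda T}-\mathcal M)\,\Xi(0)=O(T\epsilon^{5/2})=O(\epsilon^2).$$

Thus $\Xi=O(\epsilon^{1/2})$ at $s=0$, and hence over the whole period. This contradicts $\|X\|=1$. So $E$ has no null vector, and the criterion of Section 3.3 proves Result II.

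## 5. Conclusion

Coherent management can extend the stability region of $\mathcal{PT}$-symmetric solitons to arbitrarily large amplitudes. For the sinusoidal format, with the period between about $0.88$ and $1$ times the soliton's phase period $4\pi/A^2$, limits (4) give way to $A_{\rm crit}^2\approx P(\Omega)\sqrt{1-\gamma_0^2}\,\delta^2$. At shorter periods, in the same range of amplitudes, radiation amplifies oscillations of the distance between the two components, and the stabilization fails. With two frequencies, LG and ICC coefficients of fixed size stabilize every sufficiently tall soliton.

The stability established here is linear, and the constants $C_0$ and $C_1$ have not been evaluated. Nonlinear stability over an infinite distance remains open, as does the case in which the LG and ICC modulations are not proportional.

## References

1. C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).
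2. V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).
3. B. A. Malomed, *Solitons in optical couplers: introduction and perspectives*, arXiv:2608.00696.
4. E. M. Wright, G. I. Stegeman, and S. Wabnitz, Phys. Rev. A **40**, 4455 (1989).
5. R. Driben and B. A. Malomed, Opt. Lett. **36**, 4323 (2011).
6. N. V. Alexeeva, I. V. Barashenkov, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. A **85**, 063837 (2012).
7. P. L. Chu, B. A. Malomed, G. D. Peng, and I. M. Skinner, Phys. Rev. E **49**, 5763 (1994).
8. R. Driben and B. A. Malomed, EPL **96**, 51001 (2011).
9. Z. Fan and B. A. Malomed, *Dynamical control of solitons in a parity-time-symmetric coupler by periodic management*, arXiv:1904.00434.
10. P. L. Kapitza, Zh. Eksp. Teor. Fiz. **21**, 588 (1951).
11. W. Paul, Rev. Mod. Phys. **62**, 531 (1990).
12. E. Boukobza, M. G. Moore, D. Cohen, and A. Vardi, Phys. Rev. Lett. **104**, 240402 (2010).
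13. H. Jiang, H. Susanto, T. M. Benson, and K. A. Cliffe, *Persistence of equilibrium states in an oscillating double-well potential*, arXiv:1303.1666.
14. H. Susanto, P. G. Kevrekidis, F. Kh. Abdullaev, and B. A. Malomed, *Symmetry breaking, coupling management, and localized modes in dual-core discrete nonlinear-Schrödinger lattices*, arXiv:1011.4612.
15. D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).
16. P. D. Miller, A. Soffer, and M. I. Weinstein, Nonlinearity **13**, 507 (2000).
17. O. Costin, R. D. Costin, and J. L. Lebowitz, J. Stat. Phys. **116**, 283 (2004).
18. J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Ch. II.
19. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966), Ch. II.
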